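\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bB{\mathbb{B}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\ba{\mathbf{a}}

\begin{document}
\title[Boundary conditions for time-measurable systems]{On the boundary conditions admissible for higher order parabolic systems with time-measurable and BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K52, 35B45, 35B53, 35R05}
\keywords{higher order systems, measurable coefficients, Lopatinskii--Shapiro condition, hyperbolic polynomials}

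\begin{abstract}
We find all normal boundary conditions under which higher order parabolic systems of Legendre--Hadamard type are solvable in Sobolev spaces when the leading coefficients are only measurable in time. They are the Dirichlet conditions imposed on $q(D)u$, where $q$ is a scalar hyperbolic polynomial. Under these conditions we prove solvability for all $p\in(1,\infty)$, on a half space and on bounded domains, for coefficients with small mean oscillations in space. Under any other condition, the Navier conditions included, every $L_p$-estimate fails for some operator depending on time alone. For a prescribed convex family of operators we give a necessary and sufficient condition which replaces that of Lopatinskii and Shapiro.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about general boundary value problems for parabolic systems whose coefficients have no regularity in time. With $D_k=-i\partial/\partial x_k$, let
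$$
Lu=\sum_{|\alpha|\le 2m}A^\alpha(t,x)D^\alpha u,\qquad
B_ju=\sum_{|\beta|\le m_j}b_j^\beta(x)D^\beta u,\quad j=1,\dots,mn.
$$
Here $u$ takes values in $\bC^n$, the $A^\alpha$ are complex $n\times n$ matrices, the $b_j^\beta$ are row vectors, and $m_j<2m$. We write $B=(B_1,\dots,B_{mn})$ and consider
\begin{equation}\label{ibvp}
u_t+Lu=f\ \text{ in }(0,T)\times\Omega,\qquad Bu=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=0.
\end{equation}

For continuous coefficients, the solvability of \eqref{ibvp} in $W^{1,2m}_p$ is decided by the algebraic condition of Lopatinskii and Shapiro. Dong and Kim \cite{DK} showed that for the Dirichlet problem continuity in time is not needed at all. Under the Legendre--Hadamard condition, it suffices that the leading coefficients be measurable in $t$ and have small mean oscillations in $x$. This raises two questions. For which boundary conditions is their theorem true? And what takes the place of the Lopatinskii--Shapiro condition?

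We answer both. In dimensions $d\ge2$, the theorem of \cite{DK} holds for a normal system $B$ on the half space $\{x_1>0\}$ if and only if $Bu=0$ can be written as
\begin{equation}\label{hd}
q(D)u=D_1q(D)u=\dots=D_1^{m-1}q(D)u=0,
\end{equation}
where $q$ is a scalar polynomial which is \emph{hyperbolic} in the normal direction. In particular, the Lopatinskii--Shapiro condition is not sufficient even when it holds for \emph{every} operator in the class. The Navier conditions $u=\Delta u=\dots=\Delta^{m-1}u=0$ satisfy it for all strongly elliptic scalar operators, and yet they lead to ill-posed problems when $m\ge2$. If the leading coefficients are confined to a given convex set, we show that solvability for all $p$ is equivalent to a Liouville property. For scalar equations this reduces to the absence of bounded ancient solutions $e^{i\xi'\cdot x'}v(t,x_1)$ with $\xi'\ne0$, and an estimate for one $p$ implies solvability for all $p$.

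The positive results use no mean oscillation estimate at the boundary. We add up interior estimates over a Whitney decomposition and control the error terms by a blow-up argument in the spirit of Simon \cite{Si}. Since boundary layers have small measure, it is enough to classify those blow-up limits whose highest derivatives decay on average. Under \eqref{hd} this is done by solving a hyperbolic Cauchy problem from the interior toward the boundary.

The negative results come from geometric optics. A strongly elliptic operator can be nearly dispersive at two chosen frequencies. A wave packet at one of them is then reflected by the boundary into the other. We switch the operator, send the packet back, and reflect it into the first frequency. Unless $B$ has the form \eqref{hd}, some such cycle gains energy. Frequency filters inserted between the reflections make the limiting cycle a compact operator, and this yields an exact growing solution with a fixed ellipticity constant. Amplification by repeated reflection is a known source of ill-posedness in hyperbolic corner problems; see Sarason and Smoller \cite{SS}.

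The classical theory of \eqref{ibvp} is found in \cite{So,LSU,DHP,DHP2}. The class of coefficients used here goes back to Krylov \cite{Kr}. For coefficients measurable in time, besides \cite{DK}, we mention the abstract theory of Gallarati and Veraar \cite{GV}, the second order oblique derivative problem treated by Kozlov and Nazarov \cite{KN}, and the conormal problem in divergence form treated by Dong and Zhang \cite{DZ}. The results closest to ours are those of Dong and Gallarati \cite{DG1,DG2}. They allow general Lopatinskii--Shapiro conditions, but require small mean oscillations in time as well as in space. Theorem \ref{thm2} shows that their assumption in time cannot be dropped.

The results are stated in Section \ref{sec2}, and the rest of the paper has two parts. In the first, Section \ref{sec3} collects auxiliary facts, Section \ref{sec4} derives $L_p$-estimates from the Liouville property, and Section \ref{sec5} proves Liouville theorems. In the second, Section \ref{sec6} constructs growing solutions and Section \ref{sec7} completes the classification. Section \ref{sec8} discusses the Navier conditions.

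\section{Main results}\label{sec2}

We write $x=(x_1,x')$, $\bR^d_+=\{x_1>0\}$, $\cO^+_T=(-\infty,T)\times\bR^d_+$, $\Omega_T=(0,T)\times\Omega$, and
$$
Q_r(t,x)=(t-r^{2m},t)\times\{y:|y-x|<r\},\qquad Q_r^+(t,x)=Q_r(t,x)\cap\cO_\infty^+.
$$
The center is omitted when it is the origin, and $(g)_Q$ is the average of $g$ over $Q$. We abbreviate $W_p^{1,2m}$ to $\cW_p$. The space of $\bC^n$-valued polynomials in $x$ of degree less than $2m$ is denoted by $\cP$, and the open upper half plane by $\bC_+$.

Let $\cK_\delta$ be the compact convex set of symbols $A(\xi)=\sum_{|\alpha|=2m}A^\alpha\xi^\alpha$ satisfying $|A^\alpha|\le\delta^{-1}$ and the Legendre--Hadamard condition
$$
\Re\langle A(\xi)\theta,\theta\rangle\ge\delta|\xi|^{2m}|\theta|^2,\qquad \xi\in\bR^d,\ \theta\in\bC^n.
$$
Throughout, $\cK$ is a nonempty closed convex subset of some $\cK_\delta$. The coefficients of $L$ are measurable on $\bR^{d+1}$, the lower-order ones are bounded by $K$, and $A(t,x,D)$ is the principal part.

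\begin{assumption}[$\rho$]\label{bmo}
For some $R_0\in(0,1]$, all $r\le R_0$, all cylinders $Q=Q_r(t,x)$, and all $|\alpha|=2m$, we have $(|A^\alpha-\bar A^\alpha|)_Q\le\rho$. Here $\bar A^\alpha(s)$ is the average of $A^\alpha(s,\cdot)$ over $\{|y-x|<r\}$.
\end{assumption}

We work in one of two settings.
\begin{itemize}
\item[(H)] $\Omega=\bR^d_+$, and each $B_j$ is homogeneous with constant coefficients.
\item[(D)] $\Omega$ is a bounded $C^{2m}$ domain, and $b_j^\beta\in C^{2m-m_j}(\partial\Omega)$.
\end{itemize}
The \emph{frozen problem} at $x_0\in\partial\Omega$ consists of the tangent half space and the principal parts of the $B_j$ at $x_0$. After a rotation it is of type (H). We always assume that $B$ is \emph{normal}: in each frozen problem and for each $k$, the rows $B_j(e_1)$ with $m_j=k$ are linearly independent. This is necessary for the Lopatinskii--Shapiro condition.

\begin{definition}
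The pair $(\cK,B)$ is \emph{$L_p$-solvable} if there is $\rho>0$ with the following property. Whenever $A(t,x,\cdot)\in\cK$ for all $(t,x)$, Assumption \ref{bmo} ($\rho$) holds, $0<T\le T_0<\infty$, and $f\in L_p(\Omega_T)$, problem \eqref{ibvp} has a unique solution $u\in\cW_p(\Omega_T)$, and
$$
\|u\|_{\cW_p(\Omega_T)}\le N\|f\|_{L_p(\Omega_T)},\qquad N=N(\cK,B,\Omega,p,K,R_0,T_0).
$$
\end{definition}

A homogeneous scalar polynomial $q$ is called \emph{hyperbolic} if $q(e_1)\ne0$ and $q(\cdot,\xi')$ has only real zeros for each $\xi'\in\bR^{d-1}$. Multiple zeros are allowed.

\begin{definition}
In the setting (H), $B$ is of \emph{hyperbolic Dirichlet type} if there is a hyperbolic $q$ such that $B_j(\xi)=q(\xi)C_j(\xi)$ for all $j$, where the $C_j$ are row polynomials of degree less than $m$.
\end{definition}

In this case the $C_j$ form a normal system of $mn$ operators of order less than $m$, so $Bu=0$ is equivalent to \eqref{hd}. Examples are $q=1$, products of at most $m$ real oblique derivatives, and $q=\xi_1^2-|\xi'|^2$ when $m\ge2$.

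\begin{theorem}[Admissible boundary conditions]\label{thm1}
In the setting (H) or (D), suppose that every frozen problem is of hyperbolic Dirichlet type. Then $(\cK_\delta,B)$ is $L_p$-solvable for all $\delta>0$ and $p\in(1,\infty)$.
\end{theorem}

\begin{theorem}[All other boundary conditions]\label{thm2}
In the setting (H) with $d\ge2$, suppose that $B$ is not of hyperbolic Dirichlet type. Then there are $\delta>0$ and a measurable $A:\bR\to\cK_\delta$ with the following property. For every $p\in(1,\infty)$ there are $T_k\to0$ and $u_k\in\cW_p(\Omega_{T_k})$ such that $u_k(0,\cdot)=0$, $Bu_k=0$, and
$$
\|u_k\|_{L_p(\Omega_{T_k})}=1,\qquad \|\partial_tu_k+A(t,D)u_k\|_{L_p(\Omega_{T_k})}\to0.
$$
\end{theorem}

We turn to a prescribed family $\cK$. Now $d=1$ is allowed.

\begin{definition}\label{defL}
In the setting (H), $(\cK,B)$ has the \emph{Liouville property} if the following holds for all measurable $A:\bR\to\cK$, $s\in(1,\infty)$, and $\gamma\in(0,1)$. Suppose that $u\in\cW_s(Q_R^+)$ for every $R$, that $u_t+A(t,D)u=0$ in $\cO_0^+$, that $Bu=0$, and that
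\begin{equation}\label{decay}
\sup_{R\ge1}R^{\gamma}(|D^{2m}u|^s)_{Q_R^+}^{1/s}<\infty .
\end{equation}
Then $D^{2m}u=0$, that is, $u\in\cP$.
\end{definition}

\begin{theorem}[A prescribed family of systems]\label{thm3}
In the setting (H), the following are equivalent.
\begin{itemize}
\item[(a)] $(\cK,B)$ has the Liouville property.
\item[(b)] For every $p\in(1,\infty)$ there is $N$ such that
\begin{equation}\label{model}
\|u_t\|_{L_p(\cO_0^+)}+\|D^{2m}u\|_{L_p(\cO_0^+)}\le N\|u_t+A(t,D)u\|_{L_p(\cO_0^+)}
\end{equation}
for all measurable $A:\bR\to\cK$ and all $u\in\cW_p(\cO_0^+)$ with $Bu=0$.
\item[(c)] $(\cK,B)$ is $L_p$-solvable for every $p\in(1,\infty)$.
\end{itemize}
In the setting (D), (c) holds if every frozen problem satisfies (a).
\end{theorem}

\begin{theorem}[Scalar equations]\label{thm4}
In the setting (H) with $n=1$, conditions (a)--(c) are also equivalent to each of the following.
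\begin{itemize}
\item[(d)] The assertion of (b) holds for one $p\in(1,\infty)$.
\item[(e)] For every $\xi'\in\bR^{d-1}\setminus\{0\}$ and every measurable $A:\bR\to\cK$, the problem
\begin{equation}\label{mode}
v_t+A(t,D_1,\xi')v=0\ \text{ for }t<0,\ x_1>0,\qquad B(D_1,\xi')v(t,0)=0
\end{equation}
has no nonzero solution with $\sup_{t\le0,\,x_1\ge0}\|v\|_{\cW_2(Q_1^+(t,x_1))}<\infty$.
\end{itemize}
\end{theorem}

\part{Solvability}

In this part we prove Theorems \ref{thm1}, \ref{thm3}, and \ref{thm4}.

\section{Some auxiliary results}\label{sec3}

We use the following known results.

\smallskip
(F1) \emph{Interior estimates} \cite[Theorem 2.3 and (10.1)]{DK}. There is $\rho_0=\rho_0(d,m,n,p,\delta)>0$ such that under Assumption \ref{bmo} ($\rho_0$) the Cauchy problem in the whole space is uniquely solvable in $\cW_p$. If $R_0=1$, then also
$$
\|u\|_{\cW_p(Q_1)}\le N\|u_t+A(t,x,D)u\|_{L_p(Q_2)}+N\|u\|_{L_p(Q_2)}.
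$$
Applying this to derivatives of mollifications in $x$, one finds that distributional solutions of $u_t+A(t,D)u=0$ satisfy
\begin{equation}\label{smooth}
\sup_{Q_1}|D^\alpha u|\le N(\alpha,s)\|u\|_{L_s(Q_2)},\qquad s>1.
\end{equation}

(F2) \emph{The Dirichlet problem} \cite[Theorems 2.5, 2.6 and Remark 2.7]{DK}. The Dirichlet conditions satisfy (b) with $\cK=\cK_\delta$. Moreover, the Dirichlet problem for $v_t+A(t,D)v+v=f$ in $\cO_0^+$ is uniquely solvable in $\cW_p$ for $f\in L_p$. For $f=\sum_{|\alpha|\le m}D^\alpha f_\alpha$ with $f_\alpha\in L_p$, it has a unique weak solution in $L_p((-\infty,0);W^m_p)$. The norms of both solution operators depend only on $d,m,n,p,\delta$.

(F3) \emph{Constant coefficients} \cite{So}, \cite[Chapter VII]{LSU}; see also \cite{DHP}. Let $A\in\cK_\delta$ be constant. Suppose that every frozen problem satisfies the Lopatinskii--Shapiro condition: for $\Re\lambda\ge0$ and $(\lambda,\xi')\ne0$, problem \eqref{mode} has no nonzero solution $e^{\lambda t}v_0(x_1)$ with $v_0$ decaying at infinity. Then \eqref{ibvp} with $L=A(D)$ is uniquely solvable in $\cW_p$. In the setting (H), the solution is given by potentials which do not depend on $p$.

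(F4) \emph{Traces and embeddings} \cite{So,DHP2,BIN}. Let $\bB^\sigma_p$ be the Slobodeckii space $W_p^{\sigma/2m,\sigma}$ on $(-\infty,T)\times\bR^{d-1}$. The map $u\mapsto(D_1^ku|_{x_1=0})_{k<2m}$ is bounded from $\cW_p(\cO_T^+)$ onto $\prod_k\bB_p^{2m-k-1/p}$, and it has a bounded right inverse independent of $p$. If
\begin{equation}\label{sr}
0\le\frac1s-\frac1r<\frac1{d+2m},
\end{equation}
then spatial derivatives of order less than $2m$ map $\cW_s$ into $L_r$, and $\bB_s^{k+1-1/s}\subset\bB_r^{k-1/r}$ for $k\ge1$. For $r=s$ these maps are locally compact.
\smallskip

We also use the Poincar\'e inequality. Let $Q$ be a bounded cylinder over a Lipschitz domain, and let $P\in\cP$ be such that $D^\alpha(u-P)$ has mean zero on a fixed subcylinder for all $|\alpha|<2m$. Then
\begin{equation}\label{poin}
\|u-P\|_{\cW_s(Q)}\le N\|u_t\|_{L_s(Q)}+N\|D^{2m}u\|_{L_s(Q)}.
\end{equation}
Comparing the polynomials for consecutive cylinders $Q^+_{2^i}$, we see that a function $u$ as in Definition \ref{defL} satisfies
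\begin{equation}\label{growth}
(|D^ju|^s)^{1/s}_{Q_R^+}\le NR^{2m-j-\gamma},\qquad R\ge1,\quad 0\le j\le2m.
\end{equation}

In the next two lemmas we are in the setting (H).

\begin{lemma}\label{lift}
(i) The operator $B:\cW_p(\cO_T^+)\to\prod_j\bB_p^{2m-m_j-1/p}$ has a bounded right inverse $\mathcal E$ independent of $p$.

(ii) If $g_j(x')$ are polynomials of degree less than $2m-m_j$, there is $P\in\cP$ with $B_jP=g_j$ on $\{x_1=0\}$ for all $j$.
\end{lemma}

\begin{proof}
Put $u_k=D_1^ku|_{x_1=0}$. An equation $B_ju=g_j$ with $m_j=k$ prescribes $B_j(e_1)u_k$ in terms of $g_j$ and of tangential derivatives of order $k-l$ of the $u_l$, $l<k$. By normality we can solve successively for $u_0,\dots,u_{2m-1}$. In case (i) we then apply (F4). In case (ii), $u_k$ is a polynomial of degree less than $2m-k$.
\end{proof}

\begin{lemma}\label{plane}
Let $\xi'\in\bR^{d-1}$, and let $v\in\cW_p((-\infty,T)\times\bR_+)$ satisfy $B(D_1,\xi')v(t,0)=0$. There are $u_\varepsilon\in\cW_p(\cO_T^+)$ with $Bu_\varepsilon=0$ such that
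$$
\|M(t,\partial_t,D)u_\varepsilon\|_{L_p}\to\|M(t,\partial_t,D_1,\xi')v\|_{L_p}\quad\text{as }\varepsilon\to0
$$
for every combination $M$ of $\partial_t$ and $D^\alpha$, $|\alpha|\le2m$, with bounded coefficients depending on $t$. If $v=0$ for $t<t_0$ with some $t_0>0$, we can have $u_\varepsilon=0$ for $t<0$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\bR^{d-1})$ with $\|\chi\|_{L_p}=1$. The functions $w_\varepsilon=\varepsilon^{(d-1)/p}\chi(\varepsilon x')e^{i\xi'\cdot x'}v$ have the required limits. Every term of $Bw_\varepsilon$ on the boundary contains a derivative of $\chi(\varepsilon x')$, so its trace norm is $O(\varepsilon)$. Set $u_\varepsilon=w_\varepsilon-\mathcal EBw_\varepsilon$. For the last assertion, multiply the correction by a cutoff in $t$.
\end{proof}

\section{$L_p$-estimates from the Liouville property}\label{sec4}

In this section we are in the setting (H) or (D), and every frozen problem has the Liouville property. Let $A(t,x,\cdot)\in\cK$ and $u\in\cW_p((-\infty,T)\times\Omega)$ with $Bu=0$. Set
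$$
U=|u_t|+|D^{2m}u|,\qquad F=|u_t+A(t,x,D)u|+\sum_{k<2m}|D^ku|,
$$
both extended by zero outside $\Omega$. Fix $s\in(1,p)$ and $\gamma=1/(2p)$.

\begin{lemma}\label{blow}
For every $\varepsilon>0$ there is $\rho\in(0,1)$, independent of $u$, $A$, $T$, and $R_0$, with the following property. Under Assumption \ref{bmo} ($\rho$), for all $X_0\in(-\infty,T]\times\partial\Omega$ and $r\le\rho R_0$,
\begin{equation}\label{blowest}
\inf_{P\in\cP}r^{-2m}(|u-P|1_\Omega)_{Q_r(X_0)}\le\varepsilon\sup_{R\ge r}(R/r)^\gamma(H^s)^{1/s}_{Q_R(X_0)},
\end{equation}
where $H=U+\rho^{-1}F$.
\end{lemma}

\begin{proof}
Suppose that \eqref{blowest} fails for $u_\nu$, $A_\nu$, $r_\nu$, and $X_\nu=(t_\nu,x_\nu)$, with $\rho_\nu\to0$. Normalize so that the supremum equals $1$. We may assume that $x_\nu\to x_\infty$; in the setting (H) we translate. Choose $P_\nu\in\cP$ so that $D^\alpha(u_\nu-P_\nu)$, $|\alpha|<2m$, has mean zero on the part of $Q_{r_\nu}(X_\nu)$ over $\Omega$. Since $F$ contains the lower-order derivatives of $u_\nu$, the coefficients of $P_\nu$ are $O(\rho_\nu)$. Put
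$$
w_\nu(t,y)=r_\nu^{-2m}(u_\nu-P_\nu)(t_\nu+r_\nu^{2m}t,x_\nu+r_\nu y).
$$

The rescaled boundaries converge locally in $C^{2m}$ to a hyperplane, which we take to be $\{y_1=0\}$. By \eqref{poin}, $w_\nu$ is bounded in $\cW_s$ on bounded sets. Flatten the boundaries by maps tending to the identity locally in $C^{2m}$. A subsequence then converges to some $w$, weakly in $\cW_s(Q_R^+)$ and strongly in $L_s(Q_R^+)$ for each $R$. The limit satisfies \eqref{decay}. It is nonzero because \eqref{blowest} fails, and
\begin{equation}\label{means}
(D^\alpha w)_{Q_1^+}=0,\qquad|\alpha|<2m.
\end{equation}

Let $\bar A_\nu(t)\in\cK$ be the average of the rescaled $A_\nu$ over the unit ball. We may assume that $\bar A_\nu\to\bar A$ weakly$^*$, and then $\bar A(t)\in\cK$ by convexity. By Assumption \ref{bmo}, the difference between the rescaled $A_\nu$ and $\bar A_\nu$ tends to zero in $L_{s'}(Q_R)$ for each $R$. Hence $\partial_tw_\nu+\bar A_\nu(t,D)w_\nu\to0$ locally in $L_1$. Moving the derivatives onto a test function and using the strong convergence of $w_\nu$, we obtain $w_t+\bar A(t,D)w=0$.

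On the boundary, the rescaled $B_j$ applied to $w_\nu$ equals
$$
-r_\nu^{m_j-2m}(B_jP_\nu)(x_\nu+r_\nu y).
$$
This function is independent of $t$, and its derivatives of order $2m-m_j$ along the boundary are $O(\rho_\nu)$. Thus the frozen operator $B_j$ maps $w$ to a polynomial in $y'$ of degree less than $2m-m_j$. By Lemma \ref{lift} (ii), the Liouville property applies to $w-P$ for some $P\in\cP$. So $w\in\cP$, and \eqref{means} gives $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(c) in Theorem \ref{thm3}, in both settings]
Let $\theta,\varepsilon>0$ be numbers to be chosen. Take $\rho\le\rho_0$ as in Lemma \ref{blow}. Put $d_0=\rho R_0/2$ and $\mathsf d(x)=\operatorname{dist}(x,\partial\Omega)$. Cover $(-\infty,T)\times\Omega$, up to a null set, by cylinders $Q=Q_r(t,x)$ with $t\le T$ and $r=\frac14\min\{\mathsf d(x),d_0\}$, so that the cylinders $2Q=Q_{2r}(t,x)$ have overlap at most $N(d,m)$. Apply (F1), rescaled, to $u-P$, and use Ehrling's inequality. This gives
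\begin{equation}\label{whit}
\int_QU^p\le\theta\int_{2Q}U^p+N\int_{2Q}F^p+N_\theta|Q|\inf_{P\in\cP}\big(r^{-2m}(|u-P|)_{2Q}\big)^p .
\end{equation}

If $\mathsf d(x)>d_0$, we take $P=0$. Let $\mathcal Q$ be the family of the remaining cylinders. For $Q\in\mathcal Q$ we have $2Q\subset Q_{8r}(t,x_0)$, where $x_0\in\partial\Omega$ is nearest to $x$. By Lemma \ref{blow}, the last term of \eqref{whit} is at most
$$
N_\theta\varepsilon^p|Q|\sum_{k\ge1}2^{k/2}(H^s)^{p/s}_{2^kQ}.
$$
We claim that, with $N$ independent of $d_0$,
\begin{equation}\label{layer}
\sum_{Q\in\mathcal Q}|Q|\,(H^s)^{p/s}_{2^kQ}\le N2^{-k}\|H\|_{L_p}^p.
\end{equation}

Indeed, the set $\{x\in\Omega:\mathsf d(x)<r\}$ meets any ball of radius $R$ in measure at most $NrR^{d-1}$. Hence $(\mathsf d/R)^{-1/2}1_\Omega$ has bounded average over such a ball. With $R=2^kr$ and $\sigma=(p-s)/(2s)$, H\"older's inequality gives
$$
(H^s)^{p/s}_{2^kQ}\le N\big(H^p(\mathsf d/R)^\sigma\big)_{2^kQ}.
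$$
Fix a point $Y=(t,y)$ and a dyadic number $r$. The cylinders $Q\in\mathcal Q$ with radius in $(r/2,r]$ and $Y\in2^kQ$ lie in $\{\mathsf d\le5r\}$, so their total measure is at most $N2^{-k}|Q_{2^kr}|$. There are none unless $\mathsf d(y)\le N2^kr$. The sum of $(\mathsf d(y)/2^kr)^\sigma$ over such $r$ is bounded, and \eqref{layer} follows from Fubini's theorem.

We now sum \eqref{whit}, choosing first $\theta$ and then $\varepsilon$ small. The result is $\|U\|_{L_p}\le N\|F\|_{L_p}$. By the interpolation inequalities,
$$
\|u\|_{\cW_p}\le N\|u_t+Lu\|_{L_p}+N\|u\|_{L_p}\quad\text{on }(-\infty,T)\times\Omega,
$$
with $N$ independent of $T$. For a solution of \eqref{ibvp}, extended by zero to $t<0$, we have $\|u(t,\cdot)\|^p_{L_p}\le t^{p-1}\|u_t\|^p_{L_p(\Omega_t)}$. So Gronwall's inequality removes the last term, and the a priori estimate is proved.

Finally, fix a constant $A_*\in\cK$. It satisfies the Lopatinskii--Shapiro condition, because a solution $e^{\lambda t+i\xi'\cdot x'}v_0(x_1)$ as in (F3) satisfies \eqref{decay} with $\gamma=1/s$. Solvability follows from (F3) and the method of continuity along $\mu L+(1-\mu)A_*(D)$, $0\le\mu\le1$.
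\end{proof}

\section{Liouville theorems}\label{sec5}

Throughout this section we are in the setting (H).

\subsection{Necessity of the Liouville property}

\begin{lemma}\label{local}
Assume (b) and \eqref{sr}. Let $A:\bR\to\cK$ be measurable, let $z_1,\dots,z_l\in\cW_s(Q_2^+)$, and let $u=z_1$. Suppose that $u_t+A(t,D)u$ is a combination, with bounded coefficients, of spatial derivatives of the $z_i$ of order less than $2m$. Suppose also that on the boundary each $B_ju$ is a combination, with constant coefficients, of such derivatives of order less than $m_j$. Then, for every $\theta>0$,
\begin{align}
\|u\|_{\cW_r(Q_1^+)}&\le N\sum_i\|z_i\|_{\cW_s(Q_2^+)},\label{loc1}\\
\|u\|_{\cW_s(Q_1^+)}&\le\sum_i\big(\theta\|z_i\|_{\cW_s(Q_2^+)}+N_\theta\|z_i\|_{L_s(Q_2^+)}\big).\label{loc2}
\end{align}
The same holds for other pairs of radii and for interior cylinders.
\end{lemma}

\begin{proof}
A constant $A_*\in\cK$ satisfies the Lopatinskii--Shapiro condition. To see this, apply \eqref{model} and Lemma \ref{plane} to $e^{(\lambda+\varepsilon)t}v_0$ and let $\varepsilon\to0$. By (b), (F3), and the method of continuity, the Cauchy problem for $A(t,D)$ on a finite time interval is solvable in $\cW_s\cap\cW_r$ for $f\in L_s\cap L_r$. The solution is unique in $\cW_s$.

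Let $\eta$ be a cutoff between the two cylinders. Then $f=(\partial_t+A(t,D))(\eta u)$ and $g=B(\eta u)$ involve only derivatives of the lower orders described in the statement. By (F4), their norms with exponent $r$ are bounded by the right-hand side of \eqref{loc1}. By (F4) and Ehrling's inequality, their norms with exponent $s$ are bounded by the right-hand side of \eqref{loc2}. It remains to apply the first paragraph to $\eta u-\psi(t)\mathcal Eg$, where $\psi$ is a cutoff equal to $1$ on the support of $\eta$. In the interior we use (F1) instead.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm3}]
Assume (c). The estimate on $(0,1)$ is uniform over all $A:\bR\to\cK$. By scaling and translation it gives \eqref{model} for $u$ vanishing for large negative $t$. A cutoff in time then gives (b).

Assume (b), and let $u$ be as in Definition \ref{defL}. Take $P$ as in \eqref{poin} on $Q_2^+$. On the boundary $BP=B(P-u)$, which is controlled by $\|D^{2m}u\|_{L_s(Q_2^+)}$. Since $\cP$ is finite dimensional, we can modify $P$ so that $BP=0$ and \eqref{poin} still holds. Finitely many applications of \eqref{loc1} to $u-P$, followed by scaling, give
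$$
(|D^{2m}u|^r)^{1/r}_{Q_R^+}\le N(|D^{2m}u|^s)^{1/s}_{Q_{2R}^+}\le NR^{-\gamma}
$$
for every $r<\infty$ and $R\ge1$. Take $r>(d+2m)/\gamma$ and let $R\to\infty$. This gives $D^{2m}u=0$.
\end{proof}

\subsection{Conditions of hyperbolic Dirichlet type}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm3} it suffices to verify the Liouville property. For the Dirichlet conditions it follows from (F2) and the implication (b)$\Rightarrow$(a). So let $k=\deg q\ge1$. Note that $k\le m$, because some $B_j$ has order $k+m-1$. Let $u$ be as in Definition \ref{defL}. Since $q$ is scalar, $v=q(D)u$ is a weak solution of $v_t+A(t,D)v=0$ with the Dirichlet conditions. Locally it has $2m-k\ge m$ spatial derivatives in $L_s$.

By (F2) and complex interpolation, the solution operator in (F2) maps
$$
L_s((-\infty,0);W_s^{-j}(\bR^d))\quad\text{into}\quad L_s((-\infty,0);W_s^{2m-j}(\bR^d_+)),\qquad 0\le j\le m.
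$$
Suppose that $v$ has $2m-j$ derivatives locally in $L_s$, where $1\le j\le m$, and let $\eta$ be a cutoff. Then $(\partial_t+A(t,D)+1)(\eta v)$ is a sum of derivatives of order at most $j-1$ of $L_s$ functions. So $v$ gains one derivative. After $k$ steps we have $\|v\|_{\cW_s(Q_1^+)}\le N\|u\|_{\cW_s(Q_2^+)}$. By scaling and \eqref{growth}, $v$ satisfies \eqref{decay}. Therefore $D^{2m}v=0$.

Now let $z=D^\alpha u$ with $|\alpha|=2m$. Then $q(D)z=0$, and $z$ is smooth in $x\in\bR^d_+$ by \eqref{smooth}. Since $q$ is homogeneous and hyperbolic, it has a fundamental solution $\Phi$ supported in a cone $\{x_1\le-c|x|\}$, $c>0$; see \cite[Sections 12.4 and 12.5]{Ho}. Let $\chi(x_1)$ be smooth, equal to $1$ for $x_1\le2$ and to $0$ for $x_1\ge3$. For $x_1>0$ and $|x|<1$ we have
$$
z(t,x)=\big(\Phi*q(D)(\chi z(t,\cdot))\big)(x).
$$
The function $q(D)(\chi z)$ is supported in $\{2\le x_1\le3\}$, and only a fixed bounded part of this slab enters the formula. As $\Phi$ has finite order on compact sets, \eqref{smooth} yields $\sup_{Q_1^+}|z|\le N\|z\|_{L_s(Q_C^+)}$ with $C=C(q)$. By scaling and \eqref{decay}, $\sup_{Q_R^+}|z|\le NR^{-\gamma}$. Hence $z=0$.
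\end{proof}

\subsection{Scalar equations}

Let $n=1$, so that the orders $m_j$ are distinct. For $\lambda\notin(-\infty,0]$, the zeros of $\lambda+\tau^{2m}$ in $\bC_+$ have the form $z_k=z_0e^{i\pi k/m}$, $0\le k<m$. Then
\begin{equation}\label{vdm}
\det(z_k^{m_j})\ne0,
\end{equation}
since this is a nonzero multiple of the Vandermonde determinant of the distinct numbers $e^{i\pi m_j/m}$.

\begin{lemma}\label{oned}
If $n=d=1$, every pair $(\cK,B)$ has the Liouville property.
\end{lemma}

\begin{proof}
The equation is $u_t+a(t)\Lambda u=0$, where $\Lambda$ is $D^{2m}$ with the conditions $D^{m_j}u(0)=0$. By \eqref{vdm} and scaling, the kernel of $(\lambda+\Lambda)^{-1}$ is bounded by
$$
N|\lambda|^{\frac1{2m}-1}\exp(-c|\lambda|^{\frac1{2m}}|x-y|)
$$
in each sector $|\arg\lambda|\le\pi-\varepsilon$. Hence $e^{-z\Lambda}$ is an analytic semigroup of angle $\pi/2$ on $L_s(\bR_+,(1+x)^{-M}dx)$ for every $M$. In smaller sectors its kernel is bounded by $N|z|^{-1/2m}\exp(-c|z|^{-1/2m}|x-y|)$.

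Let $u$ be as in Definition \ref{defL}. By \eqref{growth} it is a strong solution in this space for large $M$. Put $z=\int_{t_0}^ta$. Then $e^{-z\Lambda}u(t_0)$ has zero derivative in $t_0$, so $\Lambda u(t)=e^{-z\Lambda}\Lambda u(t_0)$ for almost every $t_0<t$. Fix $(t,x)$ and average over $t_0\in(-2R^{2m},-R^{2m})$. The kernel bound and \eqref{decay} give $|\Lambda u(t,x)|\le NR^{-\gamma}$ for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{oned} and Theorem \ref{thm3}, Lemma \ref{local} is available in the variables $(t,x_1)$ for the operators $A(t,D_1,0)$ and $B(D_1,0)$. In particular, by \eqref{loc1}, the exponent $2$ in (e) may be replaced by any other in $(1,\infty)$. Clearly (b) implies (d).

\emph{(d)$\Rightarrow$(e).} Let $\omega>0$ be smooth, equal to $1$ near $0$ and to $e^{-x_1}$ for large $x_1$. For $v$ as in (e), put
\begin{equation}\label{veps}
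v_\varepsilon=e^{\varepsilon t}\omega(\varepsilon x_1)v.
\end{equation}
Since $\xi'\ne0$, Lemma \ref{plane} and \eqref{model} give $\|v_\varepsilon\|_{\cW_p}\le N\varepsilon\|v_\varepsilon\|_{\cW_p}$. So $v=0$.

\emph{(e)$\Rightarrow$(a).} Let $u$ be as in Definition \ref{defL}. We first show that its Fourier transform in $x'$ is supported at the origin. If not, there is $\xi'\ne0$ such that for every $\varepsilon\in(0,1)$ we have $z=\phi*_{x'}u\ne0$ for some Schwartz function $\phi$ with spectrum within distance $\varepsilon$ of $\xi'$.

For $X=(t,x_1,x')$, let $n_1(X)$ and $n_0(X)$ be the norms of $z(\cdot,\cdot,x')$ in $\cW_s(Q_1^+(t,x_1))$ and $L_s(Q_1^+(t,x_1))$. Put $w(X)=(1+\varepsilon|X|)^{-M}$. By \eqref{growth}, $\sup wn_1$ is finite for some $M$ independent of $\varepsilon$, and we normalize it to be $1$. Note that
$$
w(X)\le w(Y)(1+\varepsilon|X-Y|)^M.
$$
Each tangential derivative of $z$ is the convolution of $z$ with a fixed Schwartz function of $x'$. So its weighted suprema are bounded by constant multiples of those of $z$. Apply \eqref{loc2} for each $x'$, with the $z_i$ equal to these derivatives. We get $1\le N\theta+N_\theta\sup wn_0$. Hence $w(X_\varepsilon)n_0(X_\varepsilon)\ge c>0$ at some point $X_\varepsilon$.

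Multiply $z$ by $w(X_\varepsilon)$, translate $X_\varepsilon$ to the origin, and let $\varepsilon\to0$. As in Lemma \ref{blow}, a subsequence converges to a solution of an equation with $\cK$-valued coefficients depending on $t$. The convergence is locally uniform in $x'$ with values in $L_{s,\mathrm{loc}}$, so the limit is nonzero. Its function $n_1$ is bounded and its spectrum in $x'$ is $\{\xi'\}$. It therefore has the form $e^{i\xi'\cdot x'}v(t,x_1)$. If $X_\varepsilon$ stays within a bounded distance of the boundary, this contradicts (e). Otherwise the limit is a solution in the whole space. By \eqref{smooth} and scaling it is constant in $x$, which is again a contradiction.

Thus $u$ is a polynomial in $x'$, and its tangential derivatives also satisfy \eqref{decay}. Suppose that $D^{2m}u\ne0$. Replacing $u$ by a tangential derivative, we may assume that $D^{2m}u$ is nonzero and independent of $x'$. Then $D_{x'}u\in\cP$, and by \eqref{decay} its degree is at most $2m-2$. So $u=u_0(t,x_1)+P(x)$ with $P\in\cP$. The boundary values $D_1^{m_j}u_0(t,0)$ are constants, which we remove by subtracting a polynomial in $x_1$. Lemma \ref{oned} gives $D^{2m}u=0$, a contradiction.
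\end{proof}

\part{Ill-posedness}

In this part we prove Theorem \ref{thm2}. Most of the work takes place on the half line, where we write $x$ and $D$ for $x_1$ and $D_1$.

A matrix polynomial $a(\tau)$ of degree $2m$ is called \emph{coercive} if $\Re\langle a(\tau)\theta,\theta\rangle\ge c(1+\tau^{2m})|\theta|^2$ for some $c>0$ and all real $\tau$. Let $W$ be an $mn$-dimensional space of row polynomials in $\tau$ of degree less than $2m$. We call $W$ \emph{unstable} if there are $\ell>0$, $|\kappa|>1$, an $\ell$-periodic step function $a(t,\cdot)$ with coercive values, and $v\ne0$ such that
$$
v_t+a(t,D)v=0\ \text{ in }\bR\times\bR_+,\qquad b(D)v(t,0)=0\ \text{ for }b\in W,\qquad v(t+\ell,\cdot)=\kappa v(t,\cdot),
$$
and $v\in\cW_p((-\infty,T)\times\bR_+)$ for all $T<\infty$ and $p\in(1,\infty)$.

\section{Reflection of wave packets}\label{sec6}

In this section $n=1$ and $m\ge2$. Let $b_1,\dots,b_m$ be a basis of $W$ with distinct degrees. Define the symmetric polynomial
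\begin{equation}\label{S}
S(z_1,\dots,z_m)=\frac{\det(b_j(z_k))}{\prod_{k<l}(z_l-z_k)}.
\end{equation}
We assume that $S$ has no zeros in $\bC_+^m$. The polynomial $S(\tau,\dots,\tau)$ is a nonzero multiple of the Wronskian of the $b_j$. Fix real numbers $\tau_1\ne\tau_2$ at which it does not vanish. By Hurwitz's theorem, $S(\tau_1,\cdot)$ and $S(\tau_2,\cdot)$ have no zeros in $\bC_+^{m-1}$. For $\zeta\in\bC_+^{m-1}$ set
$$
G(\zeta)=\frac{S(\tau_1,\zeta)}{S(\tau_2,\zeta)},\qquad V(\zeta)=\prod_{j=1}^{m-1}\frac{|\tau_2-\zeta_j|}{|\tau_1-\zeta_j|}.
$$

\begin{proposition}\label{cycle}
Let $\zeta,\zeta'\in\bC_+^{m-1}$ each have distinct entries. If $V(\zeta)=V(\zeta')$ and $|G(\zeta)|>|G(\zeta')|$, then $W$ is unstable.
\end{proposition}

Let $a$ be a polynomial of degree $2m$ whose leading coefficient has positive real part. We denote by $\ba$ the operator $a(D)$ on $\{v\in W_p^{2m}(\bR_+):b_j(D)v(0)=0\}$. By \eqref{vdm} and the classical theory \cite{DHP}, $-\ba$ generates analytic semigroups on the spaces $L_p(\bR_+)$, $1<p<\infty$, and these agree on intersections. If $\lambda+a$ has no real zeros and has $m$ zeros in $\bC_+$, then $\lambda+\ba$ is invertible, because $S\neq0$ at those zeros. Unless stated otherwise, we take $p=2$.

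For $h>0$ and $k=1,2$, define unitary operators on $L_2(\bR_+)$ by
$$
J_k\phi(x)=h^{1/2}e^{i\tau_kx}\phi(hx).
$$

\subsection{Frequency filters}

Let $\Lambda_0$ be the nonnegative self-adjoint operator $D^{2m}$ with the Dirichlet conditions. Let $\mathbf f_k$ be the operator associated as above with $(\tau-\tau_k)^{2m}$. For $\theta>0$ put
$$
E=e^{-\theta\Lambda_0},\qquad F_k=\exp(-\theta h^{-2m}\mathbf f_k).
$$

\begin{lemma}\label{filter}
As $h\to0$, $J_k^{-1}F_kJ_k\to E$ in operator norm.
\end{lemma}

\begin{proof}
The operator $\Lambda_h=h^{-2m}J_k^{-1}\mathbf f_kJ_k$ is $D^{2m}$ with the conditions $b(\tau_k+hD)\phi(0)=0$, $b\in W$. Since the Wronskian is nonzero at $\tau_k$, the space $W$ has a basis of the form $(\tau-\tau_k)^j+O((\tau-\tau_k)^m)$, $0\le j<m$. So the conditions read
$$
D^j\phi(0)+hc_{j,h}(D)\phi(0)=0,\qquad0\le j<m,
$$
where the $c_{j,h}$ have degree less than $2m$ and bounded coefficients. The resolvent problem is thus an $O(h)$ perturbation of an isomorphism $W_2^{2m}\to L_2\times\bC^m$. Hence $(\lambda+\Lambda_h)^{-1}\to(\lambda+\Lambda_0)^{-1}$ in norm, locally uniformly in $\lambda\notin(-\infty,0]$.

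Taking $|\lambda|=1$ and rescaling, we get $\|(\lambda+\mathbf f_k)^{-1}\|\le N/|\lambda|$ for small $\lambda$ with $|\arg\lambda|\le3\pi/4$. The same bound holds for large $\lambda$ by \eqref{vdm}, and in between by invertibility. Therefore it holds for all $\Lambda_h$ with one constant. The lemma follows by dominated convergence in the contour integral for $e^{-\theta\Lambda_h}$.
\end{proof}

\subsection{One reflection}

Fix $\zeta$ with distinct entries and write $V=V(\zeta)$. For small $\varepsilon>0$ let
\begin{multline}\label{adef}
a(\tau)=i\,\frac{(\tau-\tau_1)(\tau-\tau_2)}{\tau_2-\tau_1}\prod_{j=1}^{m-1}\frac{(\tau-\zeta_j)(\tau-\bar\zeta_j)}{|\tau_1-\zeta_j|^2}\\
+\varepsilon(\tau-\tau_1)^2(\tau-\tau_2)^2(1+\tau^2)^{m-2}.
\end{multline}
Then $\Re a>0$ on $\bR\setminus\{\tau_1,\tau_2\}$, $a'(\tau_1)=-i$, and $a'(\tau_2)=iV^2$. The zeros of $a$ are simple. They are $\tau_1$, $\tau_2$, points $\zeta_j^\varepsilon\in\bC_+$ tending to $\zeta_j$ as $\varepsilon\to0$, and $m-1$ points in the lower half plane.

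Since $S(\tau_2,\zeta^\varepsilon)\ne0$, there are constants $c_0,\dots,c_{m-1}$ for which
\begin{equation}\label{stat}
e^{i\tau_1x}+c_0e^{i\tau_2x}+\sum_{j\ge1}c_je^{i\zeta_j^\varepsilon x}
\end{equation}
satisfies the boundary conditions. Cramer's rule gives $|c_0|=|G(\zeta^\varepsilon)|/V(\zeta^\varepsilon)$. Thus the number $g=c_0V$ satisfies
\begin{equation}\label{gain}
|g|\to|G(\zeta)|\quad\text{as }\varepsilon\to0.
\end{equation}
In the next two lemmas $\varepsilon$ is fixed.

\begin{lemma}\label{bounded}
We have $\sup_{t>0}\|e^{-t\ba}\|<\infty$.
\end{lemma}

\begin{proof}
We use the argument of Gomilko \cite{Go} and Shi and Feng \cite{SF}. The resolvent $R(\lambda)=(\lambda+\ba)^{-1}$ exists for $\Re\lambda\ge0$, $\lambda\ne0$. With $\lambda=\gamma+i\omega$ and $\gamma=1/t$,
$$
\langle e^{-t\ba}f_1,f_2\rangle=\frac{\gamma}{2\pi}\int_\bR e^{\lambda t}\langle R(\lambda)f_1,R(\lambda)^*f_2\rangle\,d\omega .
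$$
So it suffices to prove that, uniformly in $\gamma>0$,
\begin{equation}\label{gsf}
\gamma\int_\bR\big(\|R(\lambda)f\|^2+\|R(\lambda)^*f\|^2\big)\,d\omega\le N\|f\|^2.
\end{equation}
Outside a small disc about $0$ we have $\|R(\lambda)\|\le N/|\lambda|$, which is enough there.

In the disc, the zeros of $\lambda+a$ are simple, and each is a bi-Lipschitz function of $\lambda$. For $\gamma>0$ let $z_k^+$ and $z_k^-$, $1\le k\le m$, be those in the upper and lower half planes. As $\lambda\to0$, the $z_k^+$ tend to $\tau_2$ and the $\zeta_j^\varepsilon$. Since $\Re a\ge0$ on $\bR$, each zero $z$ satisfies $\gamma=-\Re a(z)\le N|\Im z|$. Solving the differential equation, we obtain
$$
R(\lambda)f=R_0(\lambda)f+\sum_{k,l}c_{kl}(\lambda)\hat f(z_l^-)e^{iz_k^+x},\qquad\hat f(z)=\int_0^\infty e^{-izy}f(y)\,dy.
$$
Here $R_0$ is the resolvent on the whole line, compressed to $\bR_+$. The $c_{kl}$ are bounded because $S(\tau_2,\zeta^\varepsilon)\ne0$.

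The term $R_0$ satisfies \eqref{gsf} by Plancherel's theorem. Next, $\gamma\|e^{iz_k^+x}\|^2\le N$. The image of $d\omega$ under $\omega\mapsto z_l^-(\gamma+i\omega)$ is a Carleson measure in the lower half plane, uniformly in $\gamma$. So Carleson's embedding theorem \cite[Chapter II]{Ga} gives $\int|\hat f(z_l^-)|^2d\omega\le N\|f\|^2$. The adjoint has the same form, with $z^\pm$ replaced by $\overline{z^\mp}$. This proves \eqref{gsf}.
\end{proof}

Extend functions on $\bR_+$ by zero, and define contractions on $L_2(\bR_+)$ by
$$
\cT_s\phi(y)=\phi(y+s),\qquad\cR_s\phi(y)=V^{-1}\phi(s-V^{-2}y).
$$

\begin{lemma}\label{wkb}
Fix $s>0$. As $h\to0$,
$$
\|e^{-s\ba/h}J_1\phi-J_1\cT_s\phi-gJ_2\cR_s\phi\|\to0,
$$
uniformly for $\phi$ in bounded subsets of $W_2^1(\bR_+)$.
\end{lemma}

\begin{proof}
For any $\eta>0$, each such $\phi$ is within $\eta$ in $L_2$ of a function in $C_0^\infty(\bR_+)$ whose $W_2^{2m+2}$ norm is at most $N(\eta)$. By Lemma \ref{bounded} it suffices to treat such functions. Put
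$$
w=h^{1/2}\Big(e^{i\tau_1x}\phi(ht+hx)+c_0e^{i\tau_2x}\phi(ht-hV^{-2}x)+\phi(ht)\sum_{j\ge1}c_je^{i\zeta_j^\varepsilon x}\Big).
$$
By the values of $a$ and $a'$ at $\tau_1$ and $\tau_2$, the operator $\partial_t+a(D)$ maps the first two terms to functions of size $O(h^2)$ in $L_2(\bR_+)$. It maps the third to a function of size $O(h^{3/2})$. By \eqref{stat}, the functions $e_j(t)=b_j(D)w(t,0)$ and their first derivatives are $O(h^{3/2})$, and $e_j(0)=0$.

Choose $\chi_j\in C_0^\infty([0,\infty))$ with $b_l(D)\chi_j(0)=\delta_{jl}$. Then $\tilde w=w-\sum e_j\chi_j$ satisfies the boundary conditions, $\tilde w(0)=J_1\phi$, and $\|\tilde w_t+\ba\tilde w\|\le Nh^{3/2}$. Duhamel's formula and Lemma \ref{bounded} give $\|e^{-s\ba/h}J_1\phi-\tilde w(s/h)\|\le Nh^{1/2}$. Finally, $\tilde w(s/h)=J_1\cT_s\phi+gJ_2\cR_s\phi+O(h^{1/2})$.
\end{proof}

\subsection{A cycle of two reflections}

\begin{proof}[Proof of Proposition \ref{cycle}]
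Let $\tilde a$ and $\tilde g$ be defined like $a$ and $g$, with $\zeta'$ in place of $\zeta$ and with $\tau_1,\tau_2$ interchanged. By \eqref{gain}, $|g\tilde g|\to|G(\zeta)|/|G(\zeta')|$ as $\varepsilon\to0$. Fix $\varepsilon$ so that $|g\tilde g|>1$.

Put $\cR=\cR_1$, a partial isometry with $\cR^*\cR=1_{(0,1)}$. For $\tilde a$ the constant $V$ is replaced by $1/V(\zeta')=1/V$. So its reflection operator with $s=V^2$ is $\phi\mapsto V\phi(V^2(1-y))$, which is $\cR^*$.

The operator $E$ is self-adjoint and maps $L_2$ boundedly into $W_2^1$. The operator $J_2^{-1}J_1$ is multiplication by $e^{i(\tau_1-\tau_2)y/h}$. One integration by parts therefore gives $\|EJ_2^{-1}J_1\cT_sE\|\le Nh$, and likewise with the indices interchanged. By Lemmas \ref{filter}, \ref{bounded}, and \ref{wkb},
\begin{align*}
F_2e^{-\ba/h}J_1E&=gJ_2E\cR E+o(1),\\
F_1e^{-V^2\tilde\ba/h}J_2E&=\tilde gJ_1E\cR^*E+o(1)
\end{align*}
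in operator norm as $h\to0$. Consequently
$$
M_h=F_1\,e^{-V^2\tilde\ba/h}\,F_2\,e^{-\ba/h}\,F_1
$$
satisfies
$$
J_1^{-1}M_hJ_1\to g\tilde g\,K_\theta\ \text{ in norm},\qquad K_\theta=E\cR^*E\cR E.
$$

The operator $K_\theta$ is self-adjoint and nonnegative. It is compact, since $\cR E=\cR1_{(0,1)}E$. As $\theta\to0$ it converges strongly to $1_{(0,1)}$, so we can fix $\theta$ with $|g\tilde g|\,\|K_\theta\|>1$. Then $g\tilde gK_\theta$ has an isolated eigenvalue of finite multiplicity outside the closed unit disc. By the continuity of Riesz projections, so does $M_h$ for small $h$. Fix such an $h$.

Now $M_h$ is the evolution operator over one period $\ell$ of a periodic step function of symbols. Add a small constant $\varepsilon'>0$ to each symbol. The symbols become coercive, and the eigenvalue is multiplied by $e^{-\varepsilon'\ell}$. For small $\varepsilon'$ we obtain a nonzero solution $v\in C(\bR;W_2^{2m})$ with $v(t+\ell)=\kappa v(t)$ and $|\kappa|>1$.

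It remains to check the integrability. Denote the new step function by $a(t,\tau)$. Let $\chi(x)$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Then $\chi v$ solves the equation on the whole line with a right-hand side supported in $[1,2]$, which is bounded in $L_1(\bR)$ for $t\le0$. The evolution on the line is convolution with the kernel whose Fourier transform is $k(\tau)=\exp(-\int_s^ta(\cdot,\tau))$. By coercivity, the $L_1$ norm of this kernel is at most $N\|k\|_{L_2}^{1/2}\|k'\|_{L_2}^{1/2}\le Ne^{-c(t-s)}$. Duhamel's formula from $t=-\infty$ gives $v(0)\in L_1$. Since $v(0)$ is also bounded, it lies in every $L_p$. The semigroups are analytic on $L_p$ and their generators have a common domain. Hence $v\in C(\bR;W_p^{2m})$, and the proof is complete.
\end{proof}

\section{Classification of the boundary conditions}\label{sec7}

We shall twice use an elementary fact. Suppose that $\phi_1,\dots,\phi_M$ are linearly independent functions on a set and that $\det(\phi_j(y_l))=c\det(\psi_j(y_l))$ for all $y_1,\dots,y_M$. Then the $\phi_j$ and the $\psi_j$ have the same span. Indeed, fix points at which the determinant is nonzero and vary one point at a time. This produces $M$ independent functions lying in both spans.

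\begin{proposition}\label{rigid}
If $W$ is not unstable, there is a monic scalar polynomial $q$ without zeros in $\bC_+$ such that $W$ consists of all products of $q$ with row polynomials of degree less than $m$.
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_{mn}$ be a basis of $W$.

\emph{Step 1: constant coefficients.} Let $Z(\tau)$ be a monic $n\times n$ matrix polynomial of degree $m$. A solution of $Z(D)v=0$ is determined by its Cauchy data $(D^kv(0))_{k<m}$. Let $\Delta(Z)$ be the determinant of the map from these data to $(b_j(D)v(0))_j$. It is a polynomial in the coefficients of $Z$.

We claim that $\Delta(Z)\ne0$ if all zeros of $\det Z$ lie in $\bC_+$. Otherwise some exponentially decaying $v_0\ne0$ satisfies $Z(D)v_0=0$ and the boundary conditions. The symbol $a(\tau)=Z(\bar\tau)^*Z(\tau)-\varepsilon$ is coercive for small $\varepsilon>0$, and the solution $e^{\varepsilon t}v_0$ shows that $W$ is unstable.

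\emph{Step 2: reduction to $n=1$.} Let $Z$ be as in the claim and $Y\in SL_n(\bC)$. Then $\Delta(YZY^{-1})\ne0$. Along a line $Y=(I+zE_{kl})Y_0$, where $E_{kl}$ is an off-diagonal matrix unit, this is a polynomial in $z$ without zeros, hence a constant. Such matrices $I+zE_{kl}$ generate $SL_n(\bC)$, so $\Delta(YZY^{-1})=\Delta(Z)$.

For a nonempty open set of $(z_l,\theta_l)\in\bC_+\times\bC^n$, $1\le l\le mn$, the functions $\theta_le^{iz_lx}$ have independent Cauchy data. The equations $Z(z_l)\theta_l=0$ then determine a monic $Z$ for which these functions are a basis of solutions. The functions $Y\theta_le^{iz_lx}$ are a basis for $YZY^{-1}$, and their Cauchy data have the same determinant. Therefore
$$
\det\big(b_j(z_l)Y\theta_l\big)=\det\big(b_j(z_l)\theta_l\big).
$$
Being polynomial, this identity holds for all $(z_l,\theta_l)$. Hence $WY=W$. Since $SL_n(\bC)$ spans all matrices, $W$ consists of the rows with entries in one $m$-dimensional space $W_0$ of scalar polynomials. If $W_0$ were unstable, scalar multiples of the identity matrix would make $W$ unstable. So we may assume that $n=1$.

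\emph{Step 3: the scalar case.} For $Z=\prod(\tau-z_k)$ we have $\Delta(Z)=S(z)$, with $S$ as in \eqref{S}. So $S$ has no zeros in $\bC_+^m$. If $m=1$, we are done. Let $m\ge2$. Fix a real $\tau_1$ with $S(\tau_1,\dots,\tau_1)\ne0$. Let $\tau_2\neq\tau_1$ be real and so close to $\tau_1$ that $S$ has no zeros in $\{\tau_1,\tau_2\}^m$.

Fix distinct $\zeta_2,\dots,\zeta_{m-1}\in\bC_+$ with $S(\tau_k,\tau_1,\zeta_2,\dots,\zeta_{m-1})\ne0$ for $k=1,2$. Such points are dense. Regard $G$ as a rational function of $w=(\zeta_1-\tau_2)/(\zeta_1-\tau_1)$. By Proposition \ref{cycle}, the function $\log|G|$, which is harmonic in a half plane, depends only on $|w|$. So $G=Cw^\mu$ for some $\mu$. At $\zeta_1=\tau_1$ the function $G$ is finite and nonzero, which forces $\mu=0$. Thus $G$ does not depend on $\zeta_1$, and by symmetry it is constant.

This holds for all $\tau_2$ near $\tau_1$. Hence $S(\tau,\zeta)=q(\tau)S(\tau_1,\zeta)$ identically, for some polynomial $q$. Using the symmetry in each variable in turn, we get $S(z)=c\prod_kq(z_k)$, that is,
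$$
\det(b_j(z_k))=c\det\big(z_k^{j-1}q(z_k)\big).
$$
So $W$ is spanned by $q,\tau q,\dots,\tau^{m-1}q$. Since $S$ has no zeros in $\bC_+^m$, $q$ has none in $\bC_+$. We normalize $q$ to be monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For a unit vector $\xi'$, let $W(\xi')$ be the span of the $B_j(\cdot,\xi')$. By normality, the degree of $\sum c_jB_j(\cdot,\xi')$ is the largest $m_j$ with $c_j\ne0$. In particular $\dim W(\xi')=mn$.

Suppose that no $W(\xi')$ is unstable, and let $q_{\xi'}$ be given by Proposition \ref{rigid}. Then $q_{\xi'}$ has degree $k=\min m_j$, and $\max m_j=k+m-1$. If, say, $m_1=k$, then $B_1(\tau,\xi')=q_{\xi'}(\tau)B_1(e_1)$. So $q_{\xi'}(\tau)=q(\tau,\xi')$ for a homogeneous polynomial $q$ with $q(e_1)=1$. Since $q(\tau,-\xi')=(-1)^kq(-\tau,\xi')$, there are no zeros in the lower half plane either. Thus $q$ is hyperbolic. Divide $B_j$ by $q$ as a polynomial in $\tau$. The remainder vanishes for all real $\xi'$, so it is zero. Hence $B$ is of hyperbolic Dirichlet type, contrary to the hypothesis.

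So some $W(\xi')$ is unstable, and after a rotation $\xi'=(1,0,\dots,0)$. Let $a$, $v$, $\ell$, $\kappa$ be as in the definition of instability. The symbol
$$
A_0(t,\xi)=\xi_2^{2m}a(t,\xi_1/\xi_2)+(\xi_3^2+\dots+\xi_d^2)^mI
$$
takes values in some $\cK_\delta$. Let $\eta(t)$ be smooth, equal to $0$ for $t\le\ell/2$ and to $1$ for $t\ge\ell$. On $(0,k^2\ell)\times\bR_+$, $k\ge2$, the function $\eta v$ has $L_p$ norm at least $c|\kappa|^{k^2}$, while $(\partial_t+a(t,D))(\eta v)=\eta'v$ does not depend on $k$. By Lemma \ref{plane}, there are nonzero $w_k\in\cW_p(\Omega_{k^2\ell})$ with $w_k(0,\cdot)=0$, $Bw_k=0$, and
$$
\|\partial_tw_k+A_0(t,D)w_k\|_{L_p}\le N|\kappa|^{-k^2}\|w_k\|_{L_p}.
$$

Let $t_k=2^{-k}$, $T_k=2t_k$, and $\mu_k^{2m}=2^kk^2\ell$. Define
$$
A(t,\xi)=A_0(\mu_k^{2m}(t-t_k),\xi)\quad\text{for }t_k<t\le T_k,\ k\ge2,
$$
and $A=A_0$ at all other times. This $A$ does not depend on $p$. Let $u_k$ be the function $w_k(\mu_k^{2m}(t-t_k),\mu_kx)$, extended by zero to $t<t_k$ and normalized in $L_p(\Omega_{T_k})$. Then
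$$
\|\partial_tu_k+A(t,D)u_k\|_{L_p(\Omega_{T_k})}\le N2^kk^2|\kappa|^{-k^2}\to0 .\qedhere
$$
\end{proof}

\section{Remarks on the Navier conditions}\label{sec8}

Let $n=1$ and $m,d\ge2$, and consider $u=\Delta u=\dots=\Delta^{m-1}u=0$. The space $W(\xi')$ is spanned by $1,\tau^2,\dots,\tau^{2m-2}$, so $S(z)=\prod_{k<l}(z_k+z_l)$. This has no zeros in $\bC_+^m$. Hence the Lopatinskii--Shapiro condition holds, uniformly, on every $\cK_\delta$. But these conditions are not of hyperbolic Dirichlet type, so Theorem \ref{thm2} applies. Separating real and imaginary parts, we obtain an ill-posed problem for a real $2\times2$ system.

For real \emph{scalar} operators the class of admissible conditions is larger. We do not classify it algebraically, but Theorem \ref{thm4} applies to it, as the following example shows.

\begin{corollary}
Let $n=1$ and $m=2$, and let $\cK$ be the set of real symbols in $\cK_\delta$. Let $\Omega$ be the half space or a bounded $C^4$ domain, and let $Bu=(u,\Delta u)$. Then $(\cK,B)$ is $L_p$-solvable for every $p\in(1,\infty)$.
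\end{corollary}

\begin{proof}
By Theorems \ref{thm3} and \ref{thm4}, it suffices to verify (e) for the frozen problems. Let $v\in W_2^4(\bR_+)$ with $v(0)=v''(0)=0$. For a real polynomial $c=c_2\tau^2+c_1\tau+c_0$, integration by parts gives
$$
\langle c(D)^2v,v\rangle=\|c(D)v\|^2+ic_1c_2|v'(0)|^2 .
$$
The polynomial $A(t,\tau,\xi')-\delta(\tau^2+|\xi'|^2)^2$ is nonnegative, so it is a sum of two such squares. For $\xi'\ne0$ it follows that $\Re\langle A(t,D_1,\xi')v,v\rangle\ge N^{-1}\|v\|^2_{W_2^2}$.

Now let $v$ be as in (e), and test the equation for the function $v_\varepsilon$ of \eqref{veps} against $v_\varepsilon$. Its right-hand side consists of derivatives of $v_\varepsilon$ of order at most three, with coefficients that are $O(\varepsilon)$ in $C^1$ with respect to $x_1$. After one integration by parts we obtain
$$
\int_{-\infty}^0\|v_\varepsilon\|^2_{W_2^2}\,dt\le N\varepsilon\int_{-\infty}^0\|v_\varepsilon\|^2_{W_2^2}\,dt .
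$$
Hence $v=0$.
\end{proof}

\end{document}
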